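\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\Co}{\mathring{\mathcal C}}
\newcommand{\one}{\vec{\bf 1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The fully nonlinear Loewner--Nirenberg problem]{The optimal structural condition for the fully nonlinear Loewner--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the concave operators for which the fully nonlinear Loewner--Nirenberg problem is solvable in every conformal class. They are exactly those whose asymptotic cone contains $(1,\dots,1,-1)$. For every other operator, on every compact manifold with boundary of dimension $n\ge3$, a $C^1$-open and dense set of metrics admits no solution, even locally and even in the viscosity sense. In particular, the $\sigma_k$-problem is always solvable if and only if $k\le n/2$. This answers a question of Duncan and Nguyen. We also characterize solvability in a given conformal class and find the boundary behavior of all solutions.
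\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge3$ and an open, convex, symmetric cone $\Gamma\ne\R^n$, with vertex at $0$, that contains $\Gamma_n=\{\lambda:\lambda_i>0\text{ for all }i\}$. Throughout, $f\in C^\infty(\Gamma)$ is symmetric and
\begin{equation}\label{f}
f\text{ is concave},\qquad f_i:=\frac{\partial f}{\partial\lambda_i}\ge0,\qquad \sum_{i=1}^nf_i>0 .
\end{equation}
We do not assume homogeneity. The model is $\sigma_k^{1/k}$ on the G{\aa}rding cone $\Gamma_k$.

Let $(\bar M,g)$ be a smooth compact connected Riemannian $n$-manifold with nonempty smooth boundary and interior $M$, and let $d$ be the distance to $\partial M$. Write $g_u=e^{2u}g$, and let
\[
A_g=\frac1{n-2}\Big(Ric_g-\frac{R_g}{2(n-1)}g\Big)
\]
be the Schouten tensor. Let $\psi\in C^\infty(\bar M)$ take values in the interval
\[
\mathcal I=\big(\sup\nolimits_{\partial\Gamma}f,\ \sup\nolimits_\Gamma f\big),\qquad
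\sup\nolimits_{\partial\Gamma}f:=\sup_{\lambda^0\in\partial\Gamma}\limsup_{\lambda\to\lambda^0}f(\lambda).
\]
The fully nonlinear Loewner--Nirenberg problem is
\begin{gather}
f(\lambda(-g_u^{-1}A_{g_u}))=\psi,\quad \lambda(-g_u^{-1}A_{g_u})\in\Gamma\quad\text{in }M,\label{eq}\\
u(x)\to+\infty\quad\text{as }x\to\partial M.\label{bc}
\end{gather}
A \emph{solution} is a continuous viscosity solution (Definition \ref{visc}).

Following Yuan \cite{Y}, we attach to $f$ its closed asymptotic cone
\[
\CC=\bar\Gamma^f_{\mathcal G},\qquad \Gamma^f_{\mathcal G}=\Big\{\lambda\in\Gamma:\lim_{t\to+\infty}f(t\lambda)>-\infty\Big\},
\]
with interior $\Co$. If $f>0$ in $\Gamma$, then $\CC=\bar\Gamma$. The cone is of \emph{type 2} if $(0,\dots,0,1)\in\Co$, and of \emph{type 1} otherwise. Define $\mu\in[0,n-1]$ by
\[
(-\mu,1,\dots,1)\in\partial\CC .
\]
This is $\varrho_{\Gamma^f_{\mathcal G}}-1$ in \cite{Y} and $\mu_\Gamma^+$ in \cite{DN1,DN2}. For $\sigma_k^{1/k}$ one has $\mu=(n-k)/k$.

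The case $f=\sigma_1$ is due to Loewner--Nirenberg \cite{LN} and Aviles--McOwen \cite{AM}. Guan \cite{Guan} and Gursky--Streets--Warren \cite{GSW} treated the Ricci tensor, the latter with no assumption on $g$. For homogeneous $f$ and constant $\psi$, Gonz\'alez--Li--Nguyen \cite{GLN} found a unique locally Lipschitz solution on each smooth bounded Euclidean domain. It need not be differentiable \cite{LiN,LNX}. Fang--Gursky \cite{FG} gave topological obstructions to smooth solutions, but these do not exclude viscosity solutions.

Two general existence theorems are known on manifolds. Yuan \cite[Theorems 1.11 and 1.13]{Y} obtains a smooth complete solution when $\CC$ is of type 2, when for some $K_0\in\R$ and some $\sigma\in\mathcal I$ with $\sigma\le\min\psi$
\begin{equation}\label{tech}
\sum f_i\lambda_i\ge-K_0\sum f_i\quad\text{on }\{f=\sigma\},
\end{equation}
and when, in addition,
\[
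\text{(i) }\ \lambda(-g^{-1}A_g)\in\CC\text{ on }\bar M,\qquad\text{or}\qquad\text{(ii) }\ (1,\dots,1,-1)\in\CC .
\]
Condition (ii) says that $\mu\ge1$. Duncan--Nguyen \cite{DN1,DN2} consider homogeneous $f$ and constant $\psi$, with cones of either type. They prove existence when $\mu>1-\delta$, where $\delta>0$ depends on the geometry, and whenever a subsolution exists on $\bar M$. They ask whether the problem is always solvable for smaller $\mu$ \cite{DN2,DN3}. For $\sigma_k$ this is the range $k>n/2$, which is also recorded as open in \cite{FG}.

\subsection{The optimal condition on the operator}

Our main result is that (ii) alone is sufficient, and that it is also necessary on every manifold.

\begin{theorem}\label{main}
Fix $f$, $\bar M$ and $\psi$ as above. The following are equivalent.
\begin{enumerate}
\item $(1,\dots,1,-1)\in\CC$.
\item Problem \eqref{eq}--\eqref{bc} has a solution for every smooth metric $g$ on $\bar M$.
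\item The metrics for which it has a solution are dense in some nonempty $C^1$-open set of smooth metrics on $\bar M$.
\end{enumerate}
When these hold, the solution can be taken locally Lipschitz, and smooth if $\CC$ is of type 2. The metric $g_u$ is complete.
\end{theorem}

Thus the $\sigma_k$-Loewner--Nirenberg problem is solvable in all conformal classes on $\bar M$ if and only if $k\le n/2$. The necessity of (1) comes from an obstruction that is local and generic.

\begin{theorem}\label{obs}
Suppose $\mu<1$, and let $B\subset M$ be a nonempty open set. There is a set $\mathcal O$ of smooth metrics on $\bar M$, open in the $C^1$ topology and dense in the $C^{1,\gamma}$ topology for every $\gamma<1$, such that for $g\in\mathcal O$:
\begin{enumerate}
\item equation \eqref{eq} has no subsolution in $B$;
\item no $u\in C^2(B)$ satisfies $\lambda(-g_u^{-1}A_{g_u})\in\CC$ throughout $B$.
\end{enumerate}
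\end{theorem}

Density fails in the $C^2$ topology. Indeed, the metrics with $A_g<0$ on $\bar M$ form a $C^2$-open set, which is nonempty by Gromov's $h$-principle \cite{Gr}, and the problem is solvable for each of them by Theorem \ref{exist} below.

\subsection{Solvability in a given conformal class}

For $\sigma\in\mathcal I$ put $K_\sigma=\{\lambda\in\Gamma:f(\lambda)\ge\sigma\}$, and define $C_\sigma>0$ by $f(C_\sigma\one)=\sigma$, where $\one=(1,\dots,1)$.

\begin{theorem}\label{exist}
Problem \eqref{eq}--\eqref{bc} has a solution if and only if \eqref{eq} has a continuous subsolution in $M$. This is so if some $v\in C^\infty(\bar M)$ satisfies
\begin{equation}\label{adm}
\lambda(-g_v^{-1}A_{g_v})\in\Co\quad\text{on }\bar M.
\end{equation}
When solutions exist, there is a largest one. It is locally Lipschitz, and it is smooth if $\CC$ is of type 2. Every solution $u$ satisfies
\begin{equation}\label{asy}
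u+\log d+\tfrac12\log(2C_\psi)\to0\quad\text{uniformly as }d\to0,
\end{equation}
so that $g_u$ is complete.
\end{theorem}

For cones of type 2, each of (i) and (ii) yields \eqref{adm} by \cite[Lemma 3.2]{Y}. So \eqref{tech} is not needed for Yuan's existence statements. The asymptotics in \cite[Theorems 1.15 and 1.17]{Y} require (ii) and $\psi|_{\partial M}$ constant, and both assumptions are removed here. For homogeneous $f$ and constant $\psi$, the sufficiency of a subsolution on $\bar M$, the asymptotics, and the uniqueness in the next theorem are due to \cite{DN2}.

The following two results assume
\begin{equation}\label{inside}
K_{\min\psi}\subset\Co ,
\end{equation}
which is automatic when $\CC=\bar\Gamma$.

\begin{theorem}\label{unique}
Suppose that $\CC$ is of type 2 and \eqref{inside} holds. Then \eqref{eq}--\eqref{bc} has at most one solution, and it has one if and only if \eqref{adm} holds for some $v\in C^\infty(\bar M)$.
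\end{theorem}

Local conformal flatness does not restore existence, and on the following examples the threshold is explicit.

\begin{theorem}\label{product}
Suppose that $\mu<1$ and \eqref{inside} holds. Let $(\Sigma^{n-1},g_\Sigma)$ be a closed manifold of constant curvature $-1$, and give $\bar M=[-\ell,\ell]\times\Sigma$ the product metric. Then \eqref{eq}--\eqref{bc} is solvable if and only if
\[
\ell<\frac{\pi}{1-\mu}.
\]
For $\sigma_k$ with $k>n/2$, the threshold is $\pi k/(2k-n)$.
\end{theorem}

\begin{remark}
The arXiv version of \cite{DN2} lists the case $n=3$ as settled for all cones, on the strength of \cite{Y2}. The metrics built in \cite{Y2} have negative sectional curvature. This corresponds to the cone $\{\lambda_i+\lambda_j>0,\ i\ne j\}$, for which $\mu=1$. Theorems \ref{obs} and \ref{product} include $n=3$.
\end{remark}

\subsection{Consequences}

For $\alpha=\pm1$ and $\tau\in\R$, let
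\[
A_g^{\tau,\alpha}=\frac{\alpha}{n-2}\Big(Ric_g-\frac{\tau R_g}{2(n-1)}g\Big).
\]

\begin{corollary}\label{modified}
Let $\tau<1$ if $\alpha=-1$, and $\tau>1+\frac{n-2}{1+\mu}$ if $\alpha=1$. The equation
\[
f(\lambda(g_u^{-1}A_{g_u}^{\tau,\alpha}))=\psi,\qquad \lambda(g_u^{-1}A_{g_u}^{\tau,\alpha})\in\Gamma,
\]
has a smooth complete solution for every $g$ on $\bar M$ if and only if $\alpha(\tau-2,\dots,\tau-2,\tau)\in\CC$. For $f=\sigma_k^{1/k}$ and $\alpha=-1$, this condition is $\tau\le2-2k/n$.
\end{corollary}

\begin{corollary}\label{smooth}
Let $\psi$ be a constant satisfying \eqref{inside}. Problem \eqref{eq}--\eqref{bc} has a smooth solution on every compact Riemannian $n$-manifold with boundary if and only if $\CC$ is of type 2 and $\mu\ge1$.
\end{corollary}

By \cite{GSW}, every conformal class on $\bar M$ contains a metric of negative Ricci curvature. No pinching can be added to that theorem.

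\begin{corollary}\label{ricci}
Let $0<\ep<\frac1{2(n-1)}$, and let $B\subset M$ be nonempty and open. For a $C^1$-open and dense set of metrics $g$, no $C^2$ metric $\tilde g$ on $B$ conformal to $g$ satisfies $Ric_{\tilde g}\le\ep R_{\tilde g}\,\tilde g$.
\end{corollary}

We do not settle uniqueness for cones of type 1 on general manifolds, which is another question raised in \cite{DN2}.

Section \ref{s2} replaces $f$ by an operator defined on all of $\R^n$. Section \ref{s3} constructs the obstructed metrics, and Section \ref{s4} proves the interior estimates. Existence is treated in Section \ref{s5}, and asymptotics and uniqueness in Section \ref{s6}. Section \ref{s7} contains the examples and the proofs of the corollaries.

\section{The structure of the operator}\label{s2}

Write $\tr\lambda=\sum\lambda_i$ and $\lambda_{\min}=\min\lambda_i$. By symmetry and convexity, $\tr\lambda>0$ on $\Gamma$. For $\sigma\in\mathcal I$, the set $K_\sigma$ is nonempty, convex and closed in $\R^n$, and $K_\sigma+\bar\Gamma_n\subset K_\sigma$. Hence
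\[
\Phi(\sigma,\lambda)=\max\{t:\lambda-t\one\in K_\sigma\}
\]
is finite on $\mathcal I\times\R^n$. We have $\Phi\ge0$ exactly on $K_\sigma$, and $\Phi=0$ exactly on $\{f=\sigma\}$.

\begin{lemma}\label{Phi}
The function $\Phi$ is smooth, jointly concave, and symmetric in $\lambda$. It satisfies $\Phi_i:=\partial\Phi/\partial\lambda_i\ge0$, $\sum\Phi_i=1$, and
\begin{equation}\label{two}
\lambda_{\min}-C_\sigma\le\Phi(\sigma,\lambda)\le\tfrac1n\tr\lambda-C_\sigma .
\end{equation}
The limit $\Phi_\infty(\nu)=\lim_{t\to+\infty}\Phi(\sigma,t\nu)/t$ does not depend on $\sigma$, and
\begin{equation}\label{rec}
\Phi(\sigma,\lambda+\nu)\ge\Phi(\sigma,\lambda)+\Phi_\infty(\nu),\qquad \CC=\{\Phi_\infty\ge0\},\qquad\Co=\{\Phi_\infty>0\}.
\end{equation}
For $\sigma$ in a compact subset of $\mathcal I$ and every $\ep>0$,
\begin{equation}\label{growth}
|\Phi(\sigma,\lambda)-\Phi_\infty(\lambda)|\le\ep|\lambda|+C_\ep,\qquad|\partial_\sigma\Phi(\sigma,\lambda)|\le C(1+|\lambda|).
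\end{equation}
\end{lemma}

\begin{proof}
Apply the implicit function theorem to $f(\lambda-\Phi\one)=\sigma$. This gives smoothness and $\Phi_i=f_i/\sum f_j$. The hypograph of $\Phi$ is convex because $f$ is concave. Since $\Phi(\sigma,t\one)=t-C_\sigma$, monotonicity gives the left half of \eqref{two}, and averaging over permutations gives the right half.

The slope at infinity of a concave function in a fixed direction does not depend on the base point. This gives the independence of $\sigma$ and the inequality in \eqref{rec}.

If $\Phi_\infty(\nu)>0$, then $t\nu\in K_\sigma$ for large $t$, so $\nu\in\Gamma^f_{\mathcal G}$. Conversely, let $\nu\in\Gamma^f_{\mathcal G}$ and $\lambda\in\Gamma$. Letting $t\to\infty$ in
\[
f((1-1/t)\lambda+\nu)\ge(1-1/t)f(\lambda)+f(t\nu)/t
\]
gives $f(\lambda+\nu)\ge f(\lambda)$, as in \cite[Lemma 4.5]{Y}. Hence $\Phi_\infty(\nu)\ge0$. Since $\Phi_\infty$ is continuous and $\Phi_\infty(\nu+t\one)=\Phi_\infty(\nu)+t$, the rest of \eqref{rec} follows.

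The functions $\Phi(\sigma,t\,\cdot)/t$ are equi-Lipschitz and monotone in $\sigma$. So they converge to $\Phi_\infty$ locally uniformly in $(\sigma,\lambda)$, which is the first bound in \eqref{growth}. The second follows from \eqref{two} and concavity in $\sigma$.
\end{proof}

For a symmetric matrix $X$, set
\[
G(x,r,X)=e^{2r}\Phi\big(\psi(x),e^{-2r}\lambda(X)\big).
\]
A symmetric $2$-tensor is identified with its matrix in a $g$-orthonormal frame. The function $G$ is smooth. It is concave and nondecreasing in $X$, and $G(x,r,X+tI)=G(x,r,X)+t$. For $(x,r)$ and $(y,r')$ in a compact set, Lemma \ref{Phi} gives
\begin{align}
|G(x,r,X)-G(y,r',X)|&\le\ep|X|+C_\ep,\label{G1}\\
|G(x,r,X)-G(y,r',X)|&\le C\big(\mathrm{dist}(x,y)+|r-r'|\big)(1+|X|).\label{G2}
\end{align}
Note that $G$ need not be monotone in $r$. Since
\[
-A_{g_u}=W_g[u]:=\nabla^2u+\tfrac12|\nabla u|^2g-du\otimes du-A_g,
\]
equation \eqref{eq} reads $G(x,u,W_g[u])=0$. We omit the subscript $g$ when the metric is fixed.

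\begin{definition}\label{visc}
A real-valued upper semicontinuous function $u$ is a \emph{subsolution} of \eqref{eq} if $G(x,u(x),W[\varphi](x))\ge0$ whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at $x$. A \emph{solution} is a continuous subsolution that satisfies the reverse inequality at local minima of $u-\varphi$.
\end{definition}

The next bound is of Keller--Osserman type.

\begin{lemma}\label{KO}
Subsolutions are locally bounded above, uniformly. Every subsolution in $M$ satisfies $u\le-\log d+C$, with $C$ independent of $u$.
\end{lemma}

\begin{proof}
Let $D$ be a relatively compact open subset of the domain of $u$. Let $\rho\in C^\infty(\bar D)$ be positive in $D$ and zero on $\partial D$. Then $u+\log\rho$ attains its maximum in $D$. At that point \eqref{two} gives
\[
nC_\psi e^{2u}\le\tr W[-\log\rho]\le C\rho^{-2}.
\]
Hence $u\le-\log\rho+C$ in $D$, with $C$ controlled by $\|\rho\|_{C^2}$, $g$ and $\psi$. For the global bound, take $\rho$ smooth, positive in $M$ and equal to $d$ near $\partial M$. Apply the estimate to $\rho-s$ on $\{\rho>s\}$ and let $s\to0$.
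\end{proof}

\section{Construction of obstructed metrics}\label{s3}

In this section $\mu<1$. We build a barrier on a thin neighborhood of a torus. Where the barrier is steep, its Schouten tensor leaves the cone because $\mu<1$. Where it is flat, we push the Schouten tensor out of the cone by a transverse trace-free perturbation of the metric with high frequency. This perturbation is the familiar circularly polarized wave of linearized gravity.

\subsection{Two lemmas}

\begin{lemma}\label{cone}
There are $c\in(0,\frac1{n-2})$ and $\ep_0,C_0>0$ such that $\mathfrak m(\lambda):=\lambda_{\min}+c\tr\lambda$ satisfies $\mathfrak m(\lambda)\ge2\ep_0|\lambda|$ on $\CC$, and
\[
\mathfrak m(\lambda)\ge\ep_0|\lambda|-C_0,\qquad\tr\lambda\ge\ep_0(1+|\lambda|)\qquad\text{on }K_{\min\psi}.
\]
\end{lemma}

\begin{proof}
Let $\lambda\in\CC$ and $a=(\tr\lambda-\lambda_{\min})/(n-1)\ge0$. Averaging over permutations gives $(\lambda_{\min},a,\dots,a)\in\CC$, so $\lambda_{\min}\ge-\mu a$. Equivalently,
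\[
\lambda_{\min}+c_0\tr\lambda\ge0,\qquad c_0=\frac{\mu}{n-1-\mu}<\frac1{n-2}.
\]
Fix $c\in(c_0,\frac1{n-2})$. Then $\mathfrak m>0$ on $\CC\setminus\{0\}$, which gives the first bound.

By \eqref{growth}, as $|\lambda|\to\infty$ in $K_{\min\psi}$, all limit points of $\lambda/|\lambda|$ lie in $\CC$. This gives the second bound. The third follows from the second, after decreasing $\ep_0$, because $\mathfrak m\le(c+\frac1n)\tr\lambda$ and $\tr\lambda\ge nC_{\min\psi}$.
\end{proof}

Fix a smooth metric $g_0$. A \emph{weight} is a contravariant symmetric tensor $P=cg_0^{-1}+P'$ with $P'\ge0$ and $\tr_{g_0}P'=1$. Write $\langle P,W\rangle=P^{ij}W_{ij}$. For $g$ near $g_0$,
\[
\langle P,W\rangle\ge\mathfrak m(\lambda(g^{-1}W))-C\|g-g_0\|_{C^0}|W|_g .
\]
So Lemma \ref{cone} provides a $C^0$-neighborhood of $g_0$ such that, for every $g$ in it and every weight $P$,
\begin{align}
e^{-2r}\lambda(g^{-1}W)\in K_{\min\psi}&\ \Longrightarrow\ \tr_{g_0}W\ge\ep_0e^{2r}\ \text{ and }\ \langle P,W\rangle\ge-C_0e^{2r},\label{w1}\\
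\lambda(g^{-1}W)\in\CC&\ \Longrightarrow\ \langle P,W\rangle\ge0.\label{w2}
\end{align}

The next lemma shows that barriers survive $C^1$-small changes of the metric, although such changes give no pointwise control of curvature.

\begin{lemma}\label{corr}
Let $D$ be a compact smooth domain, $g_*$ a smooth metric, $P$ a smooth positive definite contravariant symmetric tensor on $D$, and $\ep>0$. For every smooth $g$ sufficiently close to $g_*$ in $C^1$, there is $z\in C^\infty(D)$ with $|z|\le1$ such that
\[
\langle P,W_g[v+z]\rangle\le\langle P,W_{g_*}[v]\rangle+\ep(1+|dv|_{g_*}^2)\quad\text{for all }v\in C^2(\mathring D).
\]
\end{lemma}

\begin{proof}
Norms and derivatives refer to $g_*$. Put $h=g-g_*$, $\delta=\|h\|_{C^1}$, $\mathcal L=P^{ij}\nabla_{ij}$ and $V=\langle P,A_g-A_{g_*}\rangle$. The Christoffel symbols of $g$ and $g_*$ differ by $O(\delta)$. By Young's inequality there is $a>0$, independent of $g$, such that for small $\delta$ and all $z$,
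\begin{equation}\label{corr1}
\langle P,W_g[v+z]-W_{g_*}[v]\rangle\le\mathcal Lz+aP(dz,dz)-V+\ep(1+|dv|^2).
\end{equation}

Curvature is affine in the second derivatives of the metric. Thus
\[
V=a^{ijkl}(x,h)\nabla_{ij}h_{kl}+b(x,h,\nabla h),
\]
with smooth coefficients and $b(x,0,0)=0$. It follows that $V=\operatorname{div}E+E'$ with $|E|+|E'|\le C\delta$. Fix $p>n$. The identity
\[
VZ=\operatorname{div}(ZE)-E\cdot\nabla Z+E'Z
\]
shows that multiplication by $V$ has norm at most $C\delta$ from $W^{1,p}(D)$ to $W^{-1,p}(D)$.

The operator $\mathcal L:W_0^{1,p}(D)\to W^{-1,p}(D)$ is an isomorphism, since it is elliptic with smooth coefficients and has no zeroth order term. For small $\delta$, a Neumann series therefore solves
\[
\mathcal LZ=aVZ\ \text{ in }D,\qquad Z=1\ \text{ on }\partial D,
\]
with $\|Z-1\|_{C^0}\le C\|Z-1\|_{W^{1,p}}\le C\delta$. By elliptic regularity $Z$ is smooth. The function $z=a^{-1}\log Z$ satisfies $|z|\le1$ and $\mathcal Lz+aP(dz,dz)=V$. Substitute this in \eqref{corr1}.
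\end{proof}

\subsection{Proof of Theorem \ref{obs}}

Let $\mathcal O$ be the $C^1$-interior of the set of metrics with properties (1) and (2). Given $g_0$, we construct $g_N\in\mathcal O$, equal to $g_0$ outside $B$, with $g_N\to g_0$ in $C^{1,\gamma}$ for all $\gamma<1$.

\smallskip
\noindent\emph{Step 1. An upper bound that is uniform in the metric.}
Take a closed ball $D_0\subset B$ with a defining function $\rho>0$, and a closed ball $D_1$ in its interior. Apply Lemma \ref{corr} on $D_0$ with $g_*=g_0$, $P=g_0^{-1}$ and $\ep=1$. We obtain a $C^1$-neighborhood $\mathcal U$ of $g_0$ on which \eqref{w1} and \eqref{w2} hold, and such that for each $g\in\mathcal U$ there is $z$ with $|z|\le1$ and
\[
\tr_{g_0}W_g[-\log\rho+z]\le C\rho^{-2}.
\]
Let $u$ be a subsolution in $B$ for such a $g$. At a maximum point of $u+\log\rho-z$, \eqref{w1} gives $\ep_0e^{2u}\le C\rho^{-2}$. Hence $u\le C_1$ on $D_1$, with $C_1$ independent of $u$ and of $g\in\mathcal U$. Put $C_2=C_0e^{2C_1}$.

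\smallskip
\noindent\emph{Step 2. The barrier.}
Embed a torus $T^{n-1}$ in the interior of $D_1$. Take a collar $D=[-\delta,\delta]\times T^{n-1}\subset D_1$ on which $g_0=dt^2+g_t$. Let
\[
v=-b\log(\delta^2-t^2),\qquad q(\xi)=W_{g_0}[v](\xi,\xi)+c\tr_{g_0}W_{g_0}[v],
\]
where $\xi$ is a $g_0$-unit vector. With $\kappa=\frac18(1-(n-2)c)>0$, we have
\[
q(\partial_t)=(1+c)v''-4\kappa v'^2+O(1+|v'|).
\]
For $\delta/4\le|t|<\delta$ one has $v''\le\frac{17}{2b}v'^2$ and $|v'|\ge\frac b{2\delta}$. So we can fix $b$ large, and then $\Lambda$ large, such that
\begin{equation}\label{q}
\begin{aligned}
q(\partial_t)&\le-3\kappa(1+v'^2)-C_2&&\text{for }\delta/4\le|t|<\delta,\\
q(\xi)-\Lambda&\le-3\kappa(1+v'^2)-C_2&&\text{for }|t|\le\delta/2\text{ and all unit }\xi.
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 3. The metrics $g_N$.}
The torus is parallelizable and $n-1\ge2$. So $D$ carries smooth $g_0$-orthonormal vector fields $e_1,e_2$ orthogonal to $\partial_t$. Let $\theta^1,\theta^2$ be their metric duals, and set
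\begin{align*}
e&=\cos(Nt)\,e_1+\sin(Nt)\,e_2,\\
S&=\cos(2Nt)\,(\theta^1\otimes\theta^1-\theta^2\otimes\theta^2)+\sin(2Nt)\,(\theta^1\otimes\theta^2+\theta^2\otimes\theta^1).
\end{align*}
Then $\tr_{g_0}S=0$, $S(\partial_t,\cdot)=0$ and $S(e,e)=1$. Choose $\eta\in C_c^\infty(-\delta,\delta)$ with $\eta=1$ on $[-\delta/2,\delta/2]$, and define
\[
g_N=g_0+h,\qquad h=\frac{(n-2)\Lambda}{2N^2}\,\eta(t)\,S .
\]
We have $\|h\|_{C^{1,\gamma}}=O(N^{\gamma-1})$.

In coordinates adapted to the collar, all derivatives of $h$ of order at most two are $O(N^{-1})$, except for $\partial_t^2h=-2(n-2)\Lambda\eta S+O(N^{-1})$. The second order part of $Ric_{ij}$ is
\[
\tfrac12g^{kl}(\partial_k\partial_ig_{jl}+\partial_k\partial_jg_{il}-\partial_i\partial_jg_{kl}-\partial_k\partial_lg_{ij}).
\]
As $S$ is transverse and trace-free, only the last term contributes at leading order. Thus $Ric_{g_N}=Ric_{g_0}+(n-2)\Lambda\eta S+O(N^{-1})$ and $R_{g_N}=R_{g_0}+O(N^{-1})$. Consequently
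\[
W_{g_N}[v]=W_{g_0}[v]-\Lambda\eta S+O(N^{-1})(1+v'^2).
\]

Let $\chi(t)\in[0,1]$ be smooth, equal to $0$ for $|t|\le\delta/4$ and to $1$ for $|t|\ge\delta/2$. Consider the weight
\[
P=cg_0^{-1}+\chi\,\partial_t\otimes\partial_t+(1-\chi)\,e\otimes e .
\]
It is bounded independently of $N$. By \eqref{q}, for all large $N$ we have $g_N\in\mathcal U$ and
\begin{align*}
\langle P,W_{g_N}[v]\rangle&=\chi q(\partial_t)+(1-\chi)(q(e)-\Lambda)+O(N^{-1})(1+v'^2)\\
&\le-2\kappa(1+v'^2)-C_2\qquad\text{in }\mathring D.
\end{align*}

\smallskip
\noindent\emph{Step 4. Completion of the proof.}
Fix such an $N$, and note that $|dv|_{g_N}=|v'|$. Apply Lemma \ref{corr} on $D$ with $g_*=g_N$, this $P$, and $\ep=\kappa$. For every $g\in\mathcal U$ close enough to $g_N$ in $C^1$, we get a bounded smooth $z$ with
\begin{equation}\label{barrier}
\langle P,W_g[v+z]\rangle<-C_2\quad\text{in }\mathring D .
\end{equation}

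Suppose that $u$ is a subsolution in $B$ for $g$. Since $v\to+\infty$ at $\partial D$, the function $u-v-z$ has a maximum in $\mathring D$. There \eqref{w1} and Step 1 give $\langle P,W_g[v+z]\rangle\ge-C_0e^{2u}\ge-C_2$, contradicting \eqref{barrier}.

If $u$ is as in (2), then $W_g[v+z]\ge W_g[u]$ at such a maximum, and \eqref{w2} again contradicts \eqref{barrier}. Hence $g_N\in\mathcal O$. \qed

\section{Interior estimates for the largest subsolution}\label{s4}

From now on $\mu$ is arbitrary unless otherwise stated.

\begin{proposition}\label{perron}
Let $(\Omega,g)$ be a Riemannian manifold without boundary, and let $\psi\in C^\infty(\Omega)$ take values in $\mathcal I$. Suppose that \eqref{eq} has a continuous subsolution in $\Omega$. Then the supremum $U$ of all subsolutions is a locally Lipschitz solution. If $\CC$ is of type 2, then $U$ is smooth.
\end{proposition}

By the hypothesis and Lemma \ref{KO}, $U$ is locally bounded. Its upper semicontinuous envelope is a subsolution by \cite[Lemma 4.2]{CIL}, whose proof uses only continuity of the operator. Hence $U$ is itself a subsolution.

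We adapt the method of Ishii--Lions \cite{IL}; see \cite{LNW} for earlier Lipschitz estimates for conformal equations. Since no comparison principle is available, we show that a sup-convolution of $U$ is a subsolution wherever it exceeds $U$, and then use maximality.

\subsection{The sup-convolution}

Work in a chart containing the closed unit ball $\bar B_1\subset\R^n$, and put $s(x)=(g_{ij}(x))^{-1/2}$. In an orthonormal frame,
\[
W[\varphi]=s\,D^2\varphi\,s+E(x,D\varphi),\qquad|E(x,p)|\le C(1+|p|^2),
\]
with $E$ smooth. Let $\omega$ be continuous on $[0,2]$, with $\omega(0)=0$ and $\omega>0$ elsewhere. Assume that it is smooth on $(0,1]$ with $0<-\omega''\le\omega'/t$ there.

Fix $M_0>\operatorname{osc}_{\bar B_1}U$, $x_0\in B_{1/4}$ and $L\ge1$. Set $\zeta(x)=16M_0|x-x_0|^2$ and
\[
\tilde U(x)=\max_{y\in\bar B_1}\big\{U(y)-L\omega(|x-y|)-\zeta(x)-\zeta(y)\big\}.
\]
This function is continuous. Suppose that $\tilde U(x)>U(x)$, let $y$ be a maximizer, and put $t=|x-y|$. Then
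\begin{equation}\label{pen}
L\omega(t)+\zeta(x)+\zeta(y)<U(y)-U(x)<M_0 .
\end{equation}
So $x,y\in B_{1/2}$ and $0<t<1/2$. Also $U(x)<\tilde U(x)<U(y)$. Put
\[
\beta=L\omega'(t)/t,\qquad m=-L\omega''(t)\le\beta,\qquad q=1+(L\omega'(t))^2 .
\]

\begin{lemma}\label{gain}
In this situation, suppose that $\tilde U-\varphi$ has a local maximum at $x$. Then there is a symmetric matrix $\hat X$ with $|\hat X|\le C(\beta+q)$ such that
\[
G(x,\tilde U(x),W[\varphi])\ge c_1\frac{m^2}\beta-Cq-\mathcal E,\qquad
\mathcal E=|G(x,\tilde U(x),\hat X)-G(y,U(y),\hat X)| .
\]
The positive constants $c_1$ and $C$ do not depend on $L$, $\omega$ or $x_0$.
\end{lemma}

\begin{proof}
Assume $\varphi(x)=\tilde U(x)$. Near $(x,y)$ we have $U(y')\le\Xi(x',y')$, with equality at $(x,y)$, where
\[
\Xi(x',y')=\varphi(x')+\tfrac12|x'-x|^2+L\omega(|x'-y'|)+\zeta(x')+\zeta(y').
\]
Let $H$ be the Hessian of $L\omega(|\cdot|)$ at $x-y$. Its eigenvalues are $-m,\beta,\dots,\beta$. Let $Y=D^2\varphi(x)+(1+32M_0)I$. Varying $x'$ alone gives $D_{x'}\Xi=0$ and $Y+H\ge I$. In particular $|D\varphi(x)|^2\le Cq$.

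Define a symmetric matrix $X$ by
\begin{equation}\label{XY}
X\xi\cdot\xi=\min_{\eta}\big\{Y\eta\cdot\eta+H(\xi-\eta)\cdot(\xi-\eta)\big\}.
\end{equation}
The minimum is attained at $\eta=R\xi$, where $R=(Y+H)^{-1}H$. The function $y'\mapsto\Xi(x+R(y'-y),y')$ touches $U$ from above at $y$. There its Hessian is $X+32M_0I$, and its gradient has squared length at most $Cq$. So $\hat X=s(y)Xs(y)$ satisfies
\begin{equation}\label{suby}
G(y,U(y),\hat X)\ge-Cq .
\end{equation}

Taking $\eta=0$ in \eqref{XY} gives $X\le H$. Hence $\hat X\le C\beta I$, and the least eigenvalue $\lambda_1$ of $\hat X$ is at most $-m/C$. By \eqref{two} and \eqref{suby}, $\tr\hat X\ge-Cq$. Therefore $|\hat X|\le C(\beta+q)$.

Put $\hat Y=s(x)Ys(x)$. By \eqref{XY} and the smoothness of $s$,
\[
\hat X\xi\cdot\xi\le\hat Y\eta\cdot\eta+b|\xi-\eta|^2+C\beta t^2|\eta|^2\quad\text{for all }\xi,\eta,
\]
where $b$ is a fixed positive multiple of $\beta$. Note that $\beta t^2\le q$. Let $\lambda_i$ be the eigenvalues of $\hat X$. In an eigenbasis, choose $\xi_i=\eta_i$ if $\lambda_i\ge0$ and $\xi_i=b\eta_i/(b-\lambda_i)$ if $\lambda_i<0$. This yields
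\[
\hat Y+CqI\ge h(\hat X),\qquad
h(\lambda)=\begin{cases}\lambda,&\lambda\ge0,\\[2pt] \lambda+\dfrac{\lambda^2}{b+|\lambda|},&\lambda<0.\end{cases}
\]

The function $h$ is increasing, so $h(\lambda_1)$ is the least eigenvalue of $h(\hat X)$. By concavity and symmetry, the largest of the $\Phi_i$ belongs to the least eigenvalue, and it is at least $1/n$. Apply the tangent plane inequality at $h(\hat X)$ and use $h(\lambda_i)\ge\lambda_i$. For any $r$ we get
\[
G(x,r,h(\hat X))-G(x,r,\hat X)\ge\frac1n\,\frac{\lambda_1^2}{b+|\lambda_1|}\ge c_1\frac{m^2}\beta .
\]
Finally, $W[\varphi](x)\ge\hat Y-CqI$. Combining these inequalities with \eqref{suby} proves the lemma.
\end{proof}

Suppose that $\omega$ and $L$ are chosen so that the right side in Lemma \ref{gain} is always nonnegative. Then $\max\{U,\tilde U\}$ is a subsolution in $B_1$ that equals $U$ outside $B_{1/2}$. By maximality $\tilde U(x_0)\le U(x_0)$, that is,
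\begin{equation}\label{mod}
U(y)-U(x_0)\le L\omega(|y-x_0|)+16M_0|y-x_0|^2\qquad(x_0\in B_{1/4},\ y\in B_1).
\end{equation}

\subsection{Proof of Proposition \ref{perron}}\leavevmode

\smallskip
\noindent\emph{Step 1. H\"older continuity.}
Take $\omega=t^\gamma$ with $0<\gamma\le1/2$. Then $m\ge\beta/2$ and $\beta\ge\gamma L$. By \eqref{pen},
\[
q=1+\gamma L\omega\beta\le1+\gamma M_0\beta .
\]
By \eqref{G1}, the right side in Lemma \ref{gain} is at least $(c_1/4-C\gamma-C\ep)\beta-C_\ep$. Choose $\gamma$ and $\ep$ small and then $L$ large. Now \eqref{mod} shows that $U\in C^\gamma(B_{1/4})$.

\smallskip
\noindent\emph{Step 2. Lipschitz continuity.}
After shrinking and rescaling the chart, $U\in C^\gamma(\bar B_1)$. Take $\omega=t-\frac14t^{1+\gamma/4}$. By \eqref{pen}, $Lt/2\le Ct^\gamma$. Thus $L\le Ct^{\gamma-1}$, and $t\to0$ uniformly as $L\to\infty$. With constants that may now depend on $\gamma$,
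\[
m^2/\beta\ge c_2Lt^{\gamma/2-1},\qquad q\le2L^2\le CLt^{\gamma-1},\qquad|\hat X|\le CL/t .
\]
Since $|\tilde U(x)-U(y)|\le Ct^\gamma$, \eqref{G2} gives $\mathcal E\le CLt^{\gamma-1}$. The right side in Lemma \ref{gain} is at least $L(c_1c_2t^{\gamma/2-1}-Ct^{\gamma-1})$, which is positive for large $L$. By \eqref{mod}, $U$ is locally Lipschitz.

\smallskip
\noindent\emph{Step 3. $U$ is a solution.}
Suppose that $\varphi$ touches $U$ from below at $x$ and $G(x,U(x),W[\varphi])>0$. For small $\ep$ and $r$, the function $\varphi+\ep(r^2/2-|\cdot-x|^2)$ is a classical subsolution in $B_r(x)$. It lies below $U$ near $\partial B_r(x)$ and above $U$ at $x$. Its maximum with $U$ contradicts maximality.

\smallskip
\noindent\emph{Step 4. Smoothness for cones of type 2.}
By \eqref{rec}, $\Phi_i\ge\Phi_\infty(0,\dots,0,1)>0$. Locally $U$ solves $F(x,DU,D^2U)=0$, where
\[
F(x,p,X)=G(x,U(x),sXs+E(x,p)).
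\]
Since $U$ is Lipschitz, we may cut $E$ off for large $|p|$. Then $F$ is uniformly elliptic, concave in $X$ and Lipschitz in $p$. By \eqref{G2},
\[
|F(x,p,X)-F(y,p,X)|\le C|x-y|(1+|X|).
\]
Viscosity solutions of such equations have locally H\"older continuous gradient \cite{Sw}. So $F(x,DU(x),X)$ is a concave uniformly elliptic operator with H\"older dependence on $x$. The Evans--Krylov--Caffarelli theorem \cite[Theorems 6.6 and 8.1]{CC} shows that $D^2U$ is locally H\"older continuous. Schauder theory then gives $U\in C^\infty$. \qed

\section{Existence on manifolds with boundary}\label{s5}

We use a variant of the barriers $t+Ct^2$ of \cite{DN3}. Fix $a>0$ with $a^2/8>\max_{\bar M}C_\psi$. For $T,s\ge0$ put
\[
w(t)=t+Tt^{3/2},\qquad v_{T,s}=-\log\big(a\,w(d+s)\big).
\]

\begin{lemma}\label{collar}
There is $\delta>0$ such that, for all $T\ge0$ and $s\in[0,\delta]$,
\[
G(x,r,W[v_{T,s}])>0\quad\text{whenever }0<d(x)\le\delta\text{ and }r\le v_{T,s}(x).
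\]
If $s>0$, this also holds on $\partial M$.
\end{lemma}

\begin{proof}
Direct computation gives $w'\ge1$, $w\le tw'$ and $0\le ww''\le\frac13w'^2$. For $v=v_{T,s}$ and small $\delta$, independent of $T$,
\begin{align*}
e^{-2v}W[v]&=a^2\big(\tfrac12w'^2g-ww''\,\nabla d\otimes\nabla d-ww'\nabla^2d-w^2A_g\big)\\
&\ge a^2w'^2\big(\tfrac16-C\delta\big)g\ge\tfrac{a^2}8g .
\end{align*}
Now use the left half of \eqref{two}.
\end{proof}

Note that $v_{T,0}+\log d\to-\log a$ as $d\to0$, and that $v_{T,0}\to-\infty$ on $\{d=\delta\}$ as $T\to\infty$.

\begin{proof}[Proof of Theorem \ref{exist}, except for \eqref{asy}]
A solution is a continuous subsolution. Conversely, suppose that a continuous subsolution exists, and let $U$ be given by Proposition \ref{perron}. Choose $T$ with $v_{T,0}<U$ on $\{d=\delta\}$. The function equal to $\max\{U,v_{T,0}\}$ on $\{d\le\delta\}$ and to $U$ elsewhere is a subsolution. Hence $U\ge v_{T,0}$ on the collar, and \eqref{bc} holds.

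If $v$ satisfies \eqref{adm}, then $v-b$ is a subsolution for a large constant $b$. This is because $\Phi(\sigma,t\lambda)\ge t\Phi_\infty(\lambda)-C_\sigma$ for $t>0$, by \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{obs}.

Assume (1). We verify \eqref{adm} by the construction of \cite{Y,Y2}, as sharpened in \cite{DN2}. Take $\phi\in C^\infty(\bar M)$ with $\phi\ge1$ and without critical points \cite[Lemma 3.5]{Y}. Put $v=e^{N\phi}$ and
\[
p=\tfrac12N^2e^{2N\phi}|\nabla\phi|^2,\qquad q=N^2e^{N\phi}|\nabla\phi|^2,\qquad E=CNe^{N\phi}.
\]
For a suitable $C$ independent of $N$, in an orthonormal frame whose first vector is parallel to $\nabla\phi$,
\[
W[v]\ge\operatorname{diag}(q-p-E,\ p-E,\dots,p-E).
\]
For large $N$ we have $p>E$ and $q>2E$. The diagonal is then a positive multiple of $(-\nu,1,\dots,1)$ with $\nu<1\le\mu$, so it lies in $\Co$. Theorem \ref{exist} gives (2) and the remaining assertions.
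\end{proof}

\section{Asymptotic behavior and uniqueness}\label{s6}

\begin{proof}[Proof of \eqref{asy}]
Let $u$ solve \eqref{eq}--\eqref{bc}, and choose $T$ with $v_{T,0}<u$ on $\{d=\delta\}$. For $s\in(0,\delta]$, the function $u-v_{T,s}$ is positive on $\{d=\delta\}$ and tends to $+\infty$ at $\partial M$. By Lemma \ref{collar} it has no negative interior minimum. Letting $s\to0$ gives $u\ge v_{T,0}$ on the collar. Together with Lemma \ref{KO}, this shows that
\[
\zeta=u+\log\rho,\qquad\rho=\sqrt{2C_\psi}\;d,
\]
is bounded there.

Fix $\ep\in(0,1)$ and a point $x_0$ near $\partial M$. Put
\[
\eta=\ep\sqrt{1+\log^2(d/d(x_0))},\qquad\varphi_\pm=-\log\rho\pm\eta .
\]
Since $d\,|\nabla\eta|+d^2|\nabla^2\eta|\le C\ep$, we have
\[
\rho^2W[\varphi_\pm]=C_\psi g+O(\ep+d).
\]
As $\zeta$ is bounded, $u-\varphi_+=\zeta-\eta$ attains its maximum over the collar at a point $x_1$ with $|\log(d(x_1)/d(x_0))|\le C/\ep$. This point is interior if $d(x_0)$ is small. The right half of \eqref{two} gives $e^{2\zeta(x_1)}\le1+C(\ep+d(x_1))$. Since $\eta\ge\eta(x_0)$, we also have $\zeta(x_0)\le\zeta(x_1)$. Thus $\limsup_{d\to0}\zeta\le C\ep$.

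Using a minimum of $u-\varphi_-$ and the left half of \eqref{two}, we get in the same way $\liminf_{d\to0}e^{2\zeta}\ge1-C\ep$. Let $\ep\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Suppose that solutions exist. The largest one, $U$, is smooth. By \eqref{inside}, $\lambda=\lambda(g_U^{-1}W[U])$ lies in $\Co$. So \eqref{rec} gives
\begin{equation}\label{scale}
\Phi(\psi,t\lambda)\ge(t-1)\Phi_\infty(\lambda)>0\quad\text{for }t>1 .
\end{equation}
Let $u$ be any solution. Then $U-u\ge0$, and $U-u\to0$ at $\partial M$ by \eqref{asy}. At a positive maximum of $U-u$ we would have $G(x,u,W[U])\le0$, contrary to \eqref{scale}. Hence $u=U$.

It remains to derive \eqref{adm} from the existence of $U$. By \eqref{scale}, $U-b$ is a subsolution for each $b>0$. Make the following choices in order:
\begin{itemize}
\item $b$ such that $U-b+\log d<-\log a-1$ on the collar;
\item $T$ such that $v_{T,0}<U-b$ on $\{d=\delta\}$;
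\item $d_1\in(0,\delta)$, and then $s\in(0,\delta]$, such that $v_{T,s}>U-b$ on $\{d=d_1\}$.
\end{itemize}
Define $\underline u$ to be $v_{T,s}$ on $\{d\le d_1\}$, $\max\{v_{T,s},U-b\}$ on $\{d_1\le d\le\delta\}$, and $U-b$ elsewhere. This is a continuous subsolution. Near $\partial M$ it is smooth and strict up to the boundary.

Extend $g$, $\psi$ and $\underline u$ smoothly across $\partial M$. Then $\underline u$ is a subsolution on an open manifold containing $\bar M$. Proposition \ref{perron} provides a smooth solution there. By \eqref{inside}, its restriction to $\bar M$ satisfies \eqref{adm}.
\end{proof}

\section{Examples and applications}\label{s7}

\begin{proof}[Proof of Theorem \ref{product}]
The metric $g=dt^2+g_\Sigma$ has $A_g=\frac12dt^2-\frac12g_\Sigma$. For $\nu<1$ set
\[
v_\nu(t)=-\frac2{1-\nu}\log\cos\frac{(1-\nu)t}2,\qquad|t|<\ell_\nu:=\frac\pi{1-\nu}.
\]
Then $v_\nu''=\frac{1-\nu}2(1+v_\nu'^2)$, and therefore
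\[
\lambda(g^{-1}W[v_\nu])=\tfrac12(1+v_\nu'^2)\,(-\nu,1,\dots,1).
\]
If $\ell<\ell_\mu$, choose $\nu<\mu$ with $\ell<\ell_\nu$. Then $v_\nu$ satisfies \eqref{adm}, and Theorem \ref{exist} applies.

If $\ell\ge\ell_\mu$, let $u$ be a subsolution. Lemma \ref{KO} gives $u\le-\log(\ell_\mu-|t|)+C$ for $|t|<\ell_\mu$. Since $2/(1-\mu)\ge2$, we have $u-v_\mu\to-\infty$ as $|t|\to\ell_\mu$. At a maximum point of $u-v_\mu$, a positive multiple of $(-\mu,1,\dots,1)\in\partial\CC$ would lie in $K_{\min\psi}$. This contradicts \eqref{inside}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{modified}]
We use the linear substitution of \cite{Y}. Let
\[
\mathcal T\lambda=\alpha\Big(\frac{\tau-1}{n-2}(\tr\lambda)\one-\lambda\Big),
\]
so that $\lambda(g^{-1}A_g^{\tau,\alpha})=\mathcal T\lambda(-g^{-1}A_g)$. The assumption on $\tau$ ensures that $\mathcal T(0,\dots,0,1)\in\Co$. Hence $\mathcal T\Gamma_n\subset\Gamma$ and $\mathcal T\one$ is a positive multiple of $\one$. In particular $\mathcal T$ is invertible.

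By \eqref{rec}, $f\circ\mathcal T$ satisfies \eqref{f} on $\mathcal T^{-1}\Gamma$. It has the same interval $\mathcal I$, and its asymptotic cone $\mathcal T^{-1}\CC$ is of type 2. Finally,
\[
\mathcal T(1,\dots,1,-1)=\alpha(\tau-2,\dots,\tau-2,\tau).
\]
Apply Theorems \ref{main} and \ref{obs} to $f\circ\mathcal T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
By Theorem \ref{main}, it suffices to show that a Euclidean annulus carries no smooth solution when $\CC$ is of type 1. We use the Morse index argument of \cite{FG}.

A smooth solution $u$ is proper and bounded below, and $\lambda(W[u])\in\Co$. These properties persist under approximation in the strong $C^2$ topology, so we may replace $u$ by a Morse function that has them. At a critical point, $\lambda(D^2u)=\lambda(W[u])\in\Co$. Since $(0,\dots,0,1)\notin\Co$, at least two eigenvalues are positive. So all indices are at most $n-2$, and the annulus has trivial $H_{n-1}$, which is false.
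\end{proof}

\begin{proof}[Proof of Corollary \ref{ricci}]
Let $c=(1-2(n-1)\ep)/(n-2)$, and take
\[
\Gamma=\{\lambda:\lambda_{\min}+c\tr\lambda>0\},\qquad f=\prod_i(\lambda_i+c\tr\lambda)^{1/n},\qquad\psi=1 .
\]
Then $\mu=c(n-1)/(1+c)<1$. The inequality $Ric_{\tilde g}\le\ep R_{\tilde g}\tilde g$ is equivalent to $\lambda(-\tilde g^{-1}A_{\tilde g})\in\bar\Gamma=\CC$. Apply Theorem \ref{obs}(2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} P. Aviles and R. McOwen, \emph{Complete conformal metrics with negative scalar curvature in compact Riemannian manifolds}, Duke Math. J. 56 (1988), 395--398.

\bibitem{CC} L. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, AMS Colloquium Publications 43, 1995.

\bibitem{CIL} M. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

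\bibitem{DN1} J. Duncan and L. Nguyen, \emph{The $\sigma_k$-Loewner--Nirenberg problem on Riemannian manifolds for $k<\frac n2$}, Anal. PDE 18 (2025), 2203--2240.

\bibitem{DN2} J. Duncan and L. Nguyen, \emph{The $\sigma_k$-Loewner--Nirenberg problem on Riemannian manifolds for $k=\frac n2$ and beyond}, J. Funct. Anal. 290 (2026), 111306; arXiv:2507.16394.

\bibitem{DN3} J. Duncan and L. Nguyen, \emph{The fully nonlinear Loewner--Nirenberg problem: Liouville theorems and counterexamples to local boundary estimates}, arXiv:2507.16383.

\bibitem{FG} H. Fang and M. Gursky, \emph{Admissibility, topology, and the $\sigma_k$-Loewner--Nirenberg problem}, arXiv:2606.16033.

\bibitem{GLN} M. Gonz\'alez, Y.Y. Li and L. Nguyen, \emph{Existence and uniqueness to a fully nonlinear version of the Loewner--Nirenberg problem}, Commun. Math. Stat. 6 (2018), 269--288.

\bibitem{Gr} M. Gromov, \emph{Stable mappings of foliations into manifolds}, Izv. Akad. Nauk SSSR Ser. Mat. 33 (1969), 707--734.

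\bibitem{Guan} B. Guan, \emph{Complete conformal metrics of negative Ricci curvature on compact manifolds with boundary}, Int. Math. Res. Not. (2008), rnn105.

\bibitem{GSW} M. Gursky, J. Streets and M. Warren, \emph{Existence of complete conformal metrics of negative Ricci curvature on manifolds with boundary}, Calc. Var. Partial Differential Equations 41 (2011), 21--43.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{LiN} Y.Y. Li and L. Nguyen, \emph{Solutions to the $\sigma_k$-Loewner--Nirenberg problem on annuli are locally Lipschitz and not differentiable}, J. Math. Study 54 (2021), 123--141.

\bibitem{LNW} Y.Y. Li, L. Nguyen and B. Wang, \emph{Comparison principles and Lipschitz regularity for some nonlinear degenerate elliptic equations}, Calc. Var. Partial Differential Equations 57 (2018); arXiv:1612.09418.

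\bibitem{LNX} Y.Y. Li, L. Nguyen and J. Xiong, \emph{Regularity of viscosity solutions of the $\sigma_k$-Loewner--Nirenberg problem}, Proc. Lond. Math. Soc. 127 (2023), 1--34.

\bibitem{LN} C. Loewner and L. Nirenberg, \emph{Partial differential equations invariant under conformal or projective transformations}, in: Contributions to Analysis, Academic Press, 1974, 245--272.

\bibitem{Sw} A. \'Swi\c{e}ch, \emph{$W^{1,p}$-interior estimates for solutions of fully nonlinear, uniformly elliptic equations}, Adv. Differential Equations 2 (1997), 1005--1027.

\bibitem{Y} R. Yuan, \emph{The structure of fully nonlinear equations and its applications to prescribed problems on complete conformal metrics}, arXiv:2503.18757.

\bibitem{Y2} R. Yuan, \emph{Notes on conformal metrics of negative curvature on manifolds with boundary}, arXiv:2308.05979.

\end{thebibliography}

\end{document}
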